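\documentclass[a4paper,12pt,notitlepage]{article}

\usepackage{amsmath,amssymb,latexsym}
\usepackage{times}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}_{+}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\im}{\mathop{\mathrm{Im}}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\title{A Short Proof of the Regular Spacing of Complex Eigenvalues
in the Non-Hermitian Anderson Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Goldsheid and Khoruzhenko on the
spacings between non-real eigenvalues of the one-dimensional non-Hermitian
Anderson model. Let $f_n$ be the Stieltjes transform of the eigenvalue
distribution of the Hermitian model on $n$ sites. We observe that the flow
$\dot\zeta=-i/f_n(\zeta)$ carries each non-real eigenvalue to its neighbour
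in time exactly $2\pi/n$. The spacing formula is one Euler step for this
flow. The same argument a) removes the growth condition on the potential
from the spacing formula, b) gives the limiting density of the non-real
eigenvalues, and c) yields an explicit error bound for every finite $n$.
\end{abstract}

\section{Introduction}\label{sec1}

Hatano and Nelson \cite{HN} proposed the following non-Hermitian version of
the Anderson model on a ring of $n\ge 3$ sites:
\begin{equation}\label{main}
(H_n^g\varphi)_k=-e^g\varphi_{k+1}+q_k\varphi_k-e^{-g}\varphi_{k-1},
\qquad 1\le k\le n,
\end{equation}
where $\varphi_0=\varphi_n$, $\varphi_{n+1}=\varphi_1$, and the potential
$q=\{q_k\}_{k=1}^\infty$ is real. The matrix $H_n^0$ is Hermitian. For $g>0$
some eigenvalues may leave the real axis, and in numerical experiments these
line up along smooth curves.

For random potentials the curves were described in \cite{BSB} and, with
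proofs, in \cite{GK1,GK2}. In \cite{GK3} Goldsheid and Khoruzhenko turned to
the local structure of the spectrum. Their principal result (Theorem 3.5
there) concerns deterministic potentials which have an integrated density of
states $N$ and obey a mild growth condition. It says that consecutive
eigenvalues on a curve in the upper half-plane, labelled from left to right,
satisfy
\begin{equation}\label{intro}
n(z_{k+1}-z_k)=-\frac{2\pi i}{f(z_k)}+o(1),\qquad
f(z)=\int\frac{dN(E)}{z-E}.
\end{equation}
(On the sign see Remark 1 in Section \ref{sec3}.) The real eigenvalues were
treated later by Goldsheid and Sodin \cite{GS}.

The only proof of (\ref{intro}) known to us is the original one. It derives
the eigenvalue equation from transfer matrices. It then continues the
logarithmic potentials analytically into $\C^2$ and applies a quantitative
implicit function theorem, to show that the curves for finite $n$ converge
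together with their derivatives. Next it introduces a phase along each curve
and proves that its derivative converges. Finally it computes the real and
imaginary parts of the spacing separately and recombines them by the
Cauchy--Riemann equations.

We replace these steps by one observation. The eigenvalues of $H_n^g$ are the
points at which $P_n(z)=\det(H_n^0-z)$ takes a certain positive value. Along
a solution of
\[
\dot\zeta=-in\,P_n(\zeta)/P_n'(\zeta)
\]
the value of $P_n$ rotates with angular speed $n$, and $\zeta$ moves to the
right. So a solution that starts at $z_k$ arrives at $z_{k+1}$ at time
$2\pi/n$. Its velocity is close to $-i/f(z_k)$, and this is (\ref{intro}).
No convergence of curves or of phases is involved. In this way we obtain:

- Formula (\ref{intro}) on every compact subset of the upper half-plane,
uniformly in $g$ and with no growth condition on $q$ (Theorem \ref{thm1}).

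- The theorem of \cite{GK3} as a special case (Theorem \ref{thm2}).

- As by-products, the limiting density of the eigenvalues on the curves
(Theorem \ref{thm3}) and an error bound for finite $n$ (Proposition
\ref{propA}).

\medskip

\emph{Remarks.} 1. The setting is that of \cite{GK3}, and Propositions
\ref{prop1} and \ref{prop2} are elementary facts which appear there too. The
eigenvalue equation of Lemma \ref{lemma1} is already in \cite[note 11]{BSB}.
We prove all three, so no result of these papers is assumed.

2. Our differential equation is the Newton flow of $P_n$ (see \cite{STW})
turned through a right angle. Such a flow is used in \cite{VM} to follow the
level lines of polynomials. It also has a physical counterpart, the motion of
eigenvalues when a magnetic flux is threaded through the ring. Shnerb and
Nelson \cite{SN} expressed the associated current through the Hermitian Green
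function. Molinari \cite{M} observed numerically, for strips, that one period
of the flux takes each eigenvalue to another one on the same loop. What we
add is the use of the flow to prove (\ref{intro}).

\medskip

Section \ref{sec2} introduces the class of potentials. The results are stated
in Section \ref{sec3} and proved in Section \ref{sec4}. The bound for finite
$n$, on which nothing else depends, is left to the Appendix.

\section{Selfaveraging potentials}\label{sec2}

Let $E_1\le\dots\le E_n$ be the eigenvalues of $H_n^0$, and let
$N_n(E)=\frac1n\#\{j:\ E_j<E\}$. The conditions on the potential, named as in
\cite{GK3}, are:
\begin{itemize}
\item[{\bf C1}] There is a non-decreasing function $N$ such that
$N_n(E)\to N(E)$ wherever $N$ is continuous. Such potentials are called
\emph{selfaveraging}.
\item[{\bf C2*}] $\displaystyle\lim_{B\to\infty}\ \sup_n\ \frac1n
\sum_{k\le n:\ |q_k|\ge B}\ln(1+|q_k|)=0$.
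\end{itemize}
For $z=x+iy$ in $\CP=\{z:\ \im z>0\}$ put
\[
P_n(z)=\prod_{j=1}^n(E_j-z),\qquad
U_n(z)=\frac1n\ln|P_n(z)|=\int\ln|z-E|\,dN_n(E),
\]
\[
f_n(z)=\frac{P_n'(z)}{nP_n(z)}=\int\frac{dN_n(E)}{z-E}.
\]
Let $U$ and $f$ be the same integrals with $N$ in place of $N_n$. We shall
often use the relation
\begin{equation}\label{pos}
\frac{\partial U_n}{\partial y}=-\im f_n(z)=\int\frac{y\,dN_n(E)}{|z-E|^2}>0 .
\end{equation}
Likewise $-\im f>0$ if $N$ is not constant, and $\partial U/\partial y=-\im f$
if the integral defining $U$ converges.

\begin{Prop}\label{prop1}
(i) Under C1, $f_n\to f$ uniformly on compact subsets of $\CP$.

(ii) Under C1 and C2*, $\int dN=1$, the function $U$ is finite in $\CP$, and
$U_n\to U$ uniformly on compact subsets of $\CP$.
\end{Prop}
\emph{Proof.} (i) By C1, $\int h\,dN_n\to\int h\,dN$ for every continuous $h$
that vanishes at infinity. Take $h(E)=(z-E)^{-1}$. The convergence is locally
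uniform because $|f_n'|\le y^{-2}$.

(ii) Since $\|H_n^0-\mathrm{diag}(q_1,\dots,q_n)\|\le2$, the min-max
principle shows that $E_j$ is within distance $2$ of the $j$-th smallest of
$q_1,\dots,q_n$. As $3+t\le(1+t)^2$ for $t\ge1$, we get for $B\ge1$
\[
\int_{|E|>B+2}\ln(1+|E|)\,dN_n(E)\le
\frac2n\sum_{k\le n:\ |q_k|\ge B}\ln(1+|q_k|).
\]
By C2* these tails tend to zero as $B\to\infty$, uniformly in $n$. By Fatou's
lemma so do the tails of $dN$. Hence $\int h\,dN_n\to\int h\,dN$ for every
continuous $h=O(\ln(2+|E|))$. Take $h=1$ and $h(E)=\ln|z-E|$. The convergence
is locally uniform because $|\nabla U_n|\le y^{-1}$. \hfill$\Box$

\section{Main results}\label{sec3}

\subsection{Notation and the eigenvalue arcs}

From now on $g>0$; for $g=0$ there are no non-real eigenvalues. The matrix
$H_n^g$ is real, so it is enough to study its spectrum in $\CP$. Put
\[
\rho_n=e^{ng}+e^{-ng}-2>0,\qquad
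g_n=\frac1n\ln\rho_n=g+\frac2n\ln(1-e^{-ng}).
\]
Thus $g_n<g$ and $g_n\to g$. We shall see in Lemma \ref{lemma1} that the
eigenvalues in $\CP$ are simple, have distinct real parts, and lie on
\[
{\cal L}_n=\{z\in\CP:\ |P_n(z)|=\rho_n\}=\{z\in\CP:\ U_n(z)=g_n\}.
\]
We order these eigenvalues by their real parts and write $z^+$ for the one
that follows $z$, if there is one.

Under C1 and C2*, monotone convergence shows that $U(x+iy)$ decreases to
$U(x)=\int\ln|x-E|\,dN(E)\in[-\infty,\infty)$ as $y\downarrow0$. Let
\[
\Lambda_g=\{x\in\R:\ U(x)<g\}.
\]

\begin{Prop}\label{prop2}
Assume C1 and C2*, and let $[\alpha,\beta]\subset\Lambda_g$. There are
$\eta>0$ and $n_1$ such that, for $n>n_1$ and $x\in[\alpha,\beta]$, the
equations $U(x+iy)=g$ and $U_n(x+iy)=g_n$ have unique non-negative solutions
$y=Y(x)$ and $y=Y_n(x)$. Both solutions lie in $[\eta,e^g]$ and are
real-analytic in $x$.
\end{Prop}
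\emph{Proof.} The open sets $\{x:\ U(x+i\eta)<g\}$ increase as
$\eta\downarrow0$ and cover $[\alpha,\beta]$, so one of them contains it. Fix
this $\eta$. By Proposition \ref{prop1}, $U_n(x+i\eta)<g_n$ on
$[\alpha,\beta]$ for large $n$. On the other hand $U$ and $U_n$ are at least
$\ln y$, hence at least $g$ when $y=e^g$. Existence and uniqueness now follow
from (\ref{pos}). Analyticity, which the spacing formula will not need,
follows from (\ref{pos}) and the ordinary implicit function theorem.
\hfill$\Box$

\medskip

Denote by ${\cal A}$ and ${\cal A}_n$ the graphs of $Y$ and $Y_n$ over
$[\alpha,\beta]$. The arc ${\cal A}_n$ is the one called
${\cal A}_n(\alpha,\beta)$ in \cite{GK3}.

\subsection{Statement of results}

\begin{Thm}\label{thm1}
Assume C1 with non-constant $N$, and let $K\subset\CP$ be compact. There are
$n_0$ and a sequence $\varepsilon_n\to0$, depending only on $q$ and $K$, with
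the following property. If $n>n_0$, $g>0$, and $z\in K$ is an eigenvalue of
$H_n^g$, then $z^+$ exists and
\[
\left|\,n(z^+-z)+\frac{2\pi i}{f(z)}\right|\le\varepsilon_n .
\]
\end{Thm}

The next statement is Theorem 3.5 of \cite{GK3}.

\begin{Thm}\label{thm2}
Assume C1 and C2*, and let $[\alpha,\beta]\subset\Lambda_g$. Label the
eigenvalues $z_1,z_2,\dots$ of $H_n^g$ on ${\cal A}_n$ by increasing real
part. Then
\begin{equation}\label{z}
n(z_{k+1}-z_k)=-\frac{2\pi i}{f(z_k)}+\delta_n(z_k,z_{k+1}),
\end{equation}
where $\delta_n(z_k,z_{k+1})\to0$ as $n\to\infty$, uniformly over all
consecutive pairs on ${\cal A}_n$.
\end{Thm}

The flow also counts the eigenvalues on ${\cal A}_n$, which recovers Theorem
3.4 of \cite{GK3}. Let $\nu_n$ be their number.

\begin{Thm}\label{thm3}
Under the assumptions of Theorem \ref{thm2}, $Y_n\to Y$ uniformly on
$[\alpha,\beta]$, and
\[
\lim_{n\to\infty}\frac{\nu_n}{n}=\frac1{2\pi}\int_{\cal A}|f(z)|\,|dz| .
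\]
\end{Thm}

\emph{Remarks.} 1. In the arXiv version of \cite{GK3}, formula (\ref{z}) is
printed with a plus sign. That sign is correct for the mirror image of
${\cal A}_n$ in the lower half-plane, or for labelling from right to left.
With the present labelling the minus sign is forced, since
$\re(z_{k+1}-z_k)>0$ while $\re(i/f)<0$. The computation in \cite{GK3} also
leads to it.

2. It is noted in \cite{GK3} that, with small changes to the statements, C2*
can be relaxed to the condition C2:
$\sup_n\frac1n\sum_{k\le n}\ln(1+|q_k|)<\infty$. Our proof covers this case.
The min-max comparison above then gives $\sup_n\int\ln(1+|E|)\,dN_n<\infty$.
So $\int dN=1$, and Theorem \ref{thm1} applies unchanged. Moreover $U$ is
finite and $c_n=U_n(i)-U(i)$ is bounded. Since $\ln|z-E|-\ln|i-E|$ vanishes
as $|E|\to\infty$, we have $U_n-c_n\to U$ locally uniformly. Along any
subsequence on which $c_n\to c$, Proposition \ref{prop2} and Theorems
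\ref{thm2} and \ref{thm3} therefore hold, with the same proofs, once $U$ is
replaced by $U+c$.

3. On the way to (\ref{z}), it is shown in \cite{GK3} that $Y_n\to Y$ in a
complex neighbourhood of $[\alpha,\beta]$. We neither use nor reprove this.

\section{Proofs}\label{sec4}

\begin{Lemma}\label{lemma1}
We have $\det(H_n^g-z)=P_n(z)-\rho_n$. The eigenvalues of $H_n^g$ in $\CP$
are simple and lie on ${\cal L}_n$, and ${\cal L}_n$ meets each vertical line
at most once.
\end{Lemma}
\emph{Proof.} Expand the determinant as a sum over permutations. A
permutation contributes only if it fixes each site of the ring or moves it to
an adjacent site. It is then either a product of disjoint transpositions of
adjacent sites or one of the two rotations $k\mapsto k\pm1$. Terms of the
first kind do not depend on $g$, because $e^ge^{-g}=1$. The rotations
contribute $(-1)^{n-1}(-e^{\pm g})^n=-e^{\pm ng}$. Subtracting the same
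expansion for $g=0$ gives the identity. By (\ref{pos}),
$P_n'=nf_nP_n$ has no zeros in $\CP$, and $|P_n(x+iy)|$ increases strictly
with $y>0$. The other claims follow. \hfill$\Box$

\medskip

Now consider the differential equation
\begin{equation}\label{ode}
\dot\zeta=v_n(\zeta),\qquad v_n=-\frac{i}{f_n}.
\end{equation}
By (\ref{pos}), the field $v_n$ is analytic in $\CP$ and
$\re v_n=-\im f_n/|f_n|^2>0$, so solutions move strictly to the right. Along
a solution,
$\frac{d}{dt}P_n(\zeta)=nf_nP_nv_n=-inP_n(\zeta)$, and therefore
\begin{equation}\label{rot}
P_n(\zeta(t))=e^{-int}P_n(\zeta(0)).
\end{equation}

\begin{Lemma}\label{lemma2}
Let $z\in\CP$ be an eigenvalue of $H_n^g$. If the solution of (\ref{ode})
with $\zeta(0)=z$ exists in $\CP$ for $0\le t\le2\pi/n$, then
$z^+=\zeta(2\pi/n)$.
\end{Lemma}
\emph{Proof.} By (\ref{rot}), $P_n(\zeta(t))=\rho_ne^{-int}$. So
$\zeta(2\pi/n)$ is an eigenvalue, while the points $\zeta(t)$ with
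$0<t<2\pi/n$ lie on ${\cal L}_n$ and are not eigenvalues. Every vertical line
strictly between $z$ and $\zeta(2\pi/n)$ passes through one of these points.
By Lemma \ref{lemma1} it contains no other point of ${\cal L}_n$, hence no
eigenvalue in $\CP$. \hfill$\Box$

\medskip

\noindent\underline{Proof of Theorem \ref{thm1}}: Choose $r>0$ so that the
closed $r$-neighbourhood $K'$ of $K$ lies in $\CP$. Since $f$ has no zeros in
$\CP$, Proposition \ref{prop1}(i) shows that $v_n\to v=-i/f$ uniformly on
$K'$. In particular $|v_n|\le M$ on $K'$, with $M$ independent of $n$. Let
$n>2\pi M/r$. A solution that starts at $z\in K$ cannot reach the boundary of
$K'$ by time $2\pi/n$. It therefore exists up to that time and stays within
$2\pi M/n$ of $z$. If $z$ is an eigenvalue, Lemma \ref{lemma2} gives
\begin{align*}
|n(z^+-z)-2\pi v(z)|
&=\Big|\,n\int_0^{2\pi/n}\big[v_n(\zeta(t))-v(z)\big]\,dt\,\Big|\\
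&\le2\pi\Big[\max_{K'}|v_n-v|+\omega(2\pi M/n)\Big],
\end{align*}
where $\omega$ is the modulus of continuity of $v$ on $K'$. The last
expression tends to zero and depends on neither $z$ nor $g$. \hfill$\Box$

\medskip

\noindent\underline{Proof of Theorem \ref{thm2}}: By Lemma \ref{lemma1},
every eigenvalue in $\CP$ with real part in $[\alpha,\beta]$ lies on
${\cal A}_n$. Hence $z_{k+1}=z_k^+$. By Proposition \ref{prop2}, the arcs
${\cal A}_n$ lie in the fixed rectangle
\[
K=\{x+iy:\ \alpha\le x\le\beta,\ \eta\le y\le e^g\}.
\]
Apply Theorem \ref{thm1} to this $K$. \hfill$\Box$

\medskip

\noindent\underline{Proof of Theorem \ref{thm3}}: On the same rectangle,
$\partial U/\partial y\ge m$ for some $m>0$. Hence
\[
m\,|Y_n(x)-Y(x)|\le|U(x+iY_n(x))-g|\le\max_K|U-U_n|+|g_n-g|\longrightarrow0 .
\]
Start a solution of (\ref{ode}) at the left end of ${\cal A}_n$. By
(\ref{rot}) it stays on ${\cal A}_n$ while $\re\zeta\le\beta$. As $\re v_n$
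has a positive minimum on $K$, it traverses the whole arc, in time
\[
T_n=\int_\alpha^\beta\frac{dx}{\re v_n(x+iY_n(x))}.
\]
By (\ref{rot}) again, it meets the eigenvalues at intervals of exactly
$2\pi/n$. Thus $|\nu_n-nT_n/2\pi|\le1$. By uniform convergence, $T_n$ tends
to $T=\int_\alpha^\beta dx/\re v(x+iY(x))$. The flow $\dot\zeta=v(\zeta)$
preserves $U$, because $\re(fv)=0$, and so $T$ is the time it takes to
traverse ${\cal A}$. Its speed is $1/|f|$, whence
$T=\int_{\cal A}|f|\,|dz|$. \hfill$\Box$

\appendix

\section{Appendix}

The compactness argument in the proof of Theorem \ref{thm1} can be replaced
by a direct estimate, in the spirit of the Koebe distortion theorem. Here the
real potential $q$ is arbitrary.

\begin{Prop}\label{propA}
Let $n\ge3$ and $g>0$. Let $z=x+iy\in\CP$ be an eigenvalue of $H_n^g$ with
$ny|f_n(z)|>4\pi$. Then $z^+$ exists and
\[
\left|\,n(z^+-z)+\frac{2\pi i}{f_n(z)}\right|\le
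\frac{8\pi^2}{ny\,|f_n(z)|^2}.
\]
\end{Prop}
\emph{Proof.} By (\ref{pos}), for all $w\in\CP$,
\[
|f_n'(w)|\le\int\frac{dN_n(E)}{|w-E|^2}\le\frac{|f_n(w)|}{\im w}.
\]
Let $\zeta$ solve (\ref{ode}) with $\zeta(0)=z$, and put
$\sigma(t)=|f_n(\zeta(t))|\im\zeta(t)$. Since $|\dot\zeta|=1/|f_n(\zeta)|$,
we obtain
\[
|\dot\sigma|\le2,\qquad \frac{|\dot\zeta|}{\im\zeta}=\frac1\sigma,\qquad
\left|\frac{\ddot\zeta}{\dot\zeta}\right|
=\frac{|f_n'(\zeta)|}{|f_n(\zeta)|^2}\le\frac1\sigma .
\]
Write $\tau=2\pi/n$ and $u=2\tau/\sigma(0)$, so that $u<1$ by hypothesis. The
first relation gives $\sigma(t)\ge\sigma(0)(1-ut/\tau)$. By the second,
$\ln\im\zeta$, and then $\dot\zeta$, remain bounded for $t\le\tau$. So
$\zeta$ stays in a compact subset of $\CP$ and exists up to time $\tau$.
Integrating the third relation gives
$|\ln(\dot\zeta(t)/\dot\zeta(0))|\le-\frac12\ln(1-ut/\tau)$. Using Lemma
\ref{lemma2} and the inequality $|e^w-1|\le e^{|w|}-1$, we conclude that
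\[
\left|\frac{z^+-z}{\tau\dot\zeta(0)}-1\right|
\le\int_0^1\Big(\frac1{\sqrt{1-us}}-1\Big)ds
=\frac{u}{(1+\sqrt{1-u})^2}\le u .
\]
It remains to multiply by $2\pi|\dot\zeta(0)|=2\pi/|f_n(z)|$. \hfill$\Box$

\end{document}
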